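\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\newcommand{\norm}[1]{\|#1\|}
\def\Esp{\mathbb E}
\def\Pr{\mathbb P}
\def\Rset{\mathbb R}
\def\Nset{\mathbb N}
\def\Vset{\mathcal X}
\def\mcf{\mathcal F}
\def\Ind{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title[VRNBW on complete graphs: a short proof]{Vertex reinforced
non-backtracking random walks on complete graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Goff and Raimond showed that a vertex reinforced non-backtracking random
walk on a complete graph, with weights $W(k)=(k+1)^\alpha$, asymptotically
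shares its time equally between the vertices it visits infinitely often.
For $\alpha=1$ these are all the vertices. For $\alpha>1$ their number may
be any $m\ge3$ below $\frac{3\alpha-1}{\alpha-1}$, and never exceeds this
threshold. We give a short and self-contained proof. Sums of inverse
weights settle the linear case and reduce the other case to the interior of
a simplex. There, the equilibriums are handled by convexity, and the
unstable ones are ruled out by comparing two independent continuations of
the walk.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the theorem of L.~C.~Le Goff and
O.~Raimond \cite{LR} on {\it vertex reinforced non-backtracking random
walks} (VRNBWs). They introduced these walks as a model for the trails of
ant colonies: reinforcement confines the walk to a few vertices, and the
ban on U-turns may force it to run through them in a fixed order.

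Consider the complete graph on $\Vset=\{1,\dots,N\}$, with $N\ge4$, and let
$W(k)=(k+1)^\alpha$, with $\alpha\ge1$. A VRNBW is a process
$X=(X_n)_{n\ge0}$ on $\Vset$ such that $X_1\ne X_0$ and, for $n\ge1$,
\[
\Pr(X_{n+1}=i\mid X_0,\dots,X_n)=
\frac{W(Z_n(i))}{\sum_{j\notin\{X_{n-1},X_n\}}W(Z_n(j))}\,
\Ind_{i\notin\{X_{n-1},X_n\}},
\]
where $Z_n(i)$ counts the visits to $i$ up to time $n$.

When U-turns are allowed, the corresponding walk was studied by
R.~Pemantle in \cite{P92} for $\alpha=1$, and by M.~Bena\"im, O.~Raimond
and B.~Schapira in \cite{BRS} for $\alpha>1$. Like \cite{BRS}, the paper
\cite{LR} compares the occupation measure with the flow of a vector field,
and it meets three difficulties. First, the transition matrix stops being
indecomposable when the measure concentrates on a triangle, which calls for
a delicate expansion of its pseudo-inverse. Second, the equilibriums are
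studied through a long case analysis. Third, the unstable equilibriums are
excluded with a theorem of O.~Brandi\`ere and M.~Duflo \cite{BD}.
O.~Raimond and P.~Tarr\`es \cite{RT} later corrected that theorem and its
application to VRNBWs. We know of no other proof than the one formed by
\cite{LR} and \cite{RT}.

\smallskip
Here is the result. Let $S$ be the set of vertices that $X$ visits
infinitely often.

\begin{theorem}[Le Goff and Raimond]\label{th:main}
Almost surely, $v_n:=\frac1n\sum_{k=1}^n\delta_{X_k}$ converges to the
uniform probability measure on $S$. Moreover,
\begin{enumerate}
\item if $\alpha=1$, then $S=\Vset$ a.s.;
\item if $\alpha>1$ and $3\le m\le N$, then
\begin{itemize}
\item $\Pr(|S|=m)>0$ for $m<\frac{3\alpha-1}{\alpha-1}$,
\item $\Pr(|S|=m)=0$ for $m>\frac{3\alpha-1}{\alpha-1}$.
\end{itemize}
\end{enumerate}
\end{theorem}

In \cite{BRS,LR}, localization is the last step, and it is deduced from a
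rate of convergence. We take it as the first step. When $\alpha>1$, a first
moment bound shows that each vertex of $S$ is visited with a positive lower
frequency. We may then delete the other vertices and work in a compact
subset of the open simplex, where the first difficulty does not arise. The
second difficulty is removed by varying only two or three coordinates of an
equilibrium at a time. For the third one, we show that two independent
continuations of the walk have a fixed chance of not both staying near an
unstable equilibrium. When $\alpha=1$, a single martingale gives the whole
result. We use no flow and no invariant manifold, and the only
probabilistic tools quoted are the basic martingale theorems and L\'evy's
zero-one law.

Several ingredients come from earlier work. The invariant measure, the
polynomial $H$ and the symmetry of the linearized field are those of
\cite{LR}, and the correction by a Poisson equation is the usual one
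(see \cite{B97,BRS,LR}). Counting equilibriums by first showing that their
coordinates take at most two values is the plan followed in \cite{BRS} for
walks with U-turns. Sums of inverse weights appear in Rubin's construction
\cite{D} and in the work of P.~Tarr\`es \cite{T}, and logarithms of local
times are used for linear reinforcement in \cite{V,BT}. The statements of
Section~\ref{sec:algo} are of a classical type (see \cite{P90,BD,B97,RT}).
In the proof of Theorem~\ref{th:unstable}, the reduction to a uniform
escape probability follows R.~Pemantle \cite{P90}, and the indefinite
quadratic form is that of Lyapunov's instability theorem. The idea of
comparing two trajectories near a saddle point is used by C.~Jin et al.\
\cite{J} for gradient descent from two nearby points.

\smallskip
Section~\ref{sec:notations} fixes the notations. Three general facts on
stochastic algorithms are proved in Section~\ref{sec:algo}.
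Section~\ref{sec:walk} deals with VRNBWs: the case $\alpha=1$ is treated in
Section~\ref{sec:linear}, and the case $\alpha>1$ in
Sections~\ref{sec:loc} to~\ref{sec:proof}.

\section{Notations}\label{sec:notations}

Measures on $\Vset$ are viewed as vectors of $\Rset^N$, with scalar product
$\langle\cdot,\cdot\rangle$, Euclidean norm $\norm{\cdot}$ and canonical
basis $(\delta_i)$. Set
\[
\Delta=\Big\{p\in(0,1)^N:\sum_ip_i=1\Big\},\qquad
T=\Big\{h\in\Rset^N:\sum_ih_i=0\Big\},
\]
and let $u\in\Delta$ be the uniform measure. Note that $\Delta$ is the
{\it open} simplex. Balls are taken in the hyperplane $u+T$.

The letters $c$ and $C$ stand for positive non-random constants whose
values may change. These constants, and those implied by $O(\cdot)$, never
depend on time indices. The following lemma will be used twice.

\begin{lemma}\label{lem:seq}
If $a_k\ge0$, $a_{k+1}-a_k=O(1/k)$ and $\sum_k a_k/k<\infty$, then
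$a_k\to0$.
\end{lemma}

\begin{proof}
The increments $a_{k+1}^2-a_k^2=O(a_k/k+k^{-2})$ are summable, so $a_k$ has
a limit. This limit is $0$ because $\sum_k a_k/k<\infty$.
\end{proof}

\section{A class of stochastic algorithms}\label{sec:algo}

\subsection{Definition}
Let $F:\Delta\to T$ be a smooth map. Its zeros are called {\it
equilibriums}. Let $(\xi_k)_{k\ge k_0}$ be a Markov chain on a countable
set, and let $y_k\in u+T$ be a function of $k$ and $\xi_k$. We write
$\Pr_k$, $\Esp_k$ and $\Var_k$ when conditioning on the chain up to
time~$k$.

\begin{hypotheses}\label{hyp}
For each compact set $K\subset\Delta$ there are constants $c$, $C$ and
$k_1$ such that, for $k\ge k_1$ and on the event $\{y_k\in K\}$,
\begin{enumerate}
\item\label{h:step} $\norm{y_{k+1}-y_k}\le C/k$;
\item\label{h:drift} $\norm{\Esp_k[y_{k+1}-y_k]-F(y_k)/k}\le C/k^2$;
\item\label{h:noise} $\Var_k\langle h,y_{k+1}\rangle\ge c\norm h^2/k^2$
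for all $h\in T$.
\end{enumerate}
\end{hypotheses}

\subsection{Main results of Section~\ref{sec:algo}}
Hypotheses~\ref{hyp} are assumed throughout this section. Let $\Gamma$ be
the event that $(y_k)$ eventually stays in some compact subset of $\Delta$.

\begin{theorem}\label{th:conv}
Suppose that there are finitely many equilibriums, and that
$\langle\nabla V,F\rangle\ge\norm F^2$ on $\Delta$ for some smooth function
$V$. Then, a.s.\ on $\Gamma$, $y_k$ converges to an equilibrium.
\end{theorem}

\begin{theorem}\label{th:stable}
Let $p\in\Delta$ be such that $\langle y-p,F(y)\rangle\le0$ for all $y$
near $p$. Suppose that, for each $\varepsilon>0$, we have
$\Pr(\norm{y_n-p}<\varepsilon)>0$ for infinitely many $n$. Then
$\Pr(\Gamma)>0$.
\end{theorem}

\begin{theorem}\label{th:unstable}
Let $p$ be an equilibrium such that $DF(p):T\to T$ is diagonalizable over
$\Rset$ and has a positive eigenvalue. Then $\Pr(y_k\to p)=0$.
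\end{theorem}

\subsection{Proof of Theorem~\ref{th:conv}}
Fix a compact set $K\subset\Delta$ and a large $n$, and let
$\tau=\inf\{k\ge n:y_k\notin K\}$. For $n\le k<\tau$, Taylor's formula
gives
\[
\Esp_k[V(y_{k+1})]-V(y_k)\ge\norm{F(y_k)}^2/k-C/k^2.
\]
On $\{y_n\in K\}$ the sequence $V(y_{k\wedge\tau})$ is bounded by a
constant, so $\sum_{n\le k<\tau}\norm{F(y_k)}^2/k$ has a finite
expectation. By Lemma~\ref{lem:seq}, $F(y_k)\to0$ a.s.\ on
$\{\tau=\infty\}$. All limit points of $(y_k)$ are then equilibriums. These
are finitely many and $y_{k+1}-y_k\to0$, so $y_k$ converges. Finally,
$\Gamma$ is a countable union of such events $\{\tau=\infty\}$. \qed

\subsection{Stable and unstable equilibriums}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Let $B\subset\Delta$ be a closed ball with center $p$ and radius $r>0$ on
which $\langle y-p,F(y)\rangle\le0$. Take $n$ large and let
$\tau=\inf\{k\ge n:y_k\notin B\}$. For $n\le k<\tau$ we have
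$\Esp_k\norm{y_{k+1}-p}^2\le\norm{y_k-p}^2+C/k^2$. Therefore
\[
r^2\,\Pr_n(\tau<\infty)\le\norm{y_n-p}^2+C/n.
\]
For a suitable $n$, the right-hand side is less than $r^2$ with positive
probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unstable}]
We will find a closed ball $B$ centered at $p$ and a constant $\rho<1$ such
that the events $G_n=\{y_k\in B\text{ for all }k\ge n\}$ satisfy
\begin{equation}\label{eq:escape}
\Pr_n(G_n)\le\rho\qquad\text{for all large }n.
\end{equation}
This is enough. Indeed, $G_l\subset G_n$ for $l\le n$, so L\'evy's zero-one
law gives $\Ind_{G_l}=\lim_n\Pr_n(G_l)\le\rho$ a.s., and every $G_l$ is
negligible.

\smallskip\noindent\textbf{Step 1: a quadratic form.}
Let $(\ell_i)$ be the coordinates on $T$ in a basis of eigenvectors of
$DF(p)$, let $(\lambda_i)$ be the eigenvalues, and let $\lambda$ be the
smallest positive one. For $\eta>0$, set
\[
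q(h)=\sum_{\lambda_i>0}\ell_i(h)^2-\eta\sum_{\lambda_i\le0}\ell_i(h)^2,
\]
and write $q(\cdot,\cdot)$ for the associated symmetric bilinear form. Take
a closed ball $B\subset\Delta$ centered at $p$. By
Hypotheses~\ref{hyp}-\eqref{h:step} and \eqref{h:noise}, we can fix $\eta$
so small that, for $k$ large,
\begin{equation}\label{eq:qnoise}
\Esp_k\,q(y_{k+1}-\Esp_ky_{k+1})\ge c/k^2\qquad\text{on }\{y_k\in B\}.
\end{equation}
The form $2q(h,DF(p)h)-\lambda q(h)$ is positive definite, since its
coefficients are $2\lambda_i-\lambda$ for $\lambda_i>0$ and
$\eta(\lambda-2\lambda_i)$ for $\lambda_i\le0$. As $DF$ is continuous, we
may shrink $B$ so that
\begin{equation}\label{eq:qdrift}
2q\big(y-y',F(y)-F(y')\big)\ge\lambda q(y-y')+c\norm{y-y'}^2
\qquad\text{for }y,y'\in B.
\end{equation}

\smallskip\noindent\textbf{Step 2: two continuations.}
Fix a large $n$ and the history of the chain up to time $n$. Continue the
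chain twice, independently, to get sequences $(y_k)_{k\ge n}$ and
$(y'_k)_{k\ge n}$. From now on, $\Esp_k$ refers to the history of both. Set
\[
d_k=y_k-y'_k,\qquad s_k=\frac{\norm{d_k}^2}{k}+\frac1{k^2},\qquad
R_{k+1}=q(d_{k+1})-\Big(1+\frac\lambda k\Big)q(d_k).
\]
Let $\tau$ be the first $k\ge n$ such that $y_k$ or $y'_k$ is outside $B$.
Then $d_n=0$ and $\Pr_n(\tau=\infty)=\Pr_n(G_n)^2$.

Let $n\le k<\tau$. The vector $d_{k+1}$ is the sum of
$d_k+(F(y_k)-F(y'_k))/k+O(k^{-2})$, which is its conditional mean, and of
two conditionally independent centered terms. By \eqref{eq:qnoise} and
\eqref{eq:qdrift},
\[
\Esp_kR_{k+1}\ge cs_k-C\big(\norm{d_k}k^{-2}+k^{-4}\big).
\]
The error term is $O(s_k/\sqrt k)$, because $s_k\ge2\norm{d_k}k^{-3/2}$.
Moreover, $R_{k+1}=O(\norm{d_k}/k+k^{-2})$ by
Hypothesis~\ref{hyp}-\eqref{h:step}. For $n$ large, we thus have
\[
\Esp_kR_{k+1}\ge cs_k,\qquad |R_{k+1}|\le C/k,\qquad R_{k+1}^2\le Cs_k/k.
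\]
Recall that $e^{-x}\le1-x+x^2$ for $|x|\le1$. It follows that there are
constants $\theta,c_1>0$ such that, for $0<t\le\theta k$,
\begin{equation}\label{eq:exp}
\Esp_k\,e^{-tR_{k+1}}\le1-c_1ts_k\le e^{-c_1t/k^2}.
\end{equation}

\smallskip\noindent\textbf{Step 3: a supermartingale.}
Set $t_k=\theta n\prod_{j=n}^{k-1}(1+\lambda/j)^{-1}$. Then
$t_{k+1}\le\theta k$ and $t_{k+1}R_{k+1}=t_{k+1}q(d_{k+1})-t_kq(d_k)$. By
\eqref{eq:exp}, the process
\[
M_k=\exp\Big(-t_kq(d_k)+c_1\sum_{j=n}^{k-1}\frac{t_{j+1}}{j^2}\Big),
\]
stopped at $\tau$, is a supermartingale, and $M_n=1$. On $\{\tau=\infty\}$
we have $t_kq(d_k)\to0$, since $t_k\to0$ and $d_k$ is bounded. Also,
$t_{j+1}\ge\theta ne^{-\lambda}$ for $n\le j<2n$. Hence
$\liminf_kM_k\ge\exp(c_1\theta e^{-\lambda}/4)$ on $\{\tau=\infty\}$, and
Fatou's lemma yields
\[
\Pr_n(G_n)^2=\Pr_n(\tau=\infty)\le\exp(-c_1\theta e^{-\lambda}/4).
\]
The bound depends neither on $n$ nor on the history, which proves
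\eqref{eq:escape}.
\end{proof}

\section{Vertex reinforced non-backtracking random walks}\label{sec:walk}

\subsection{Definitions}
Set $E_n=(X_{n-1},X_n)$ and $z_n(i)=1+Z_n(i)$. Then $(E_n,z_n)$ is a Markov
chain. With $(\mcf_n)$ its filtration,
\begin{equation}\label{eq:trans}
\Pr(X_{n+1}=i\mid\mcf_n)=\frac{z_n(i)^\alpha}{D_n}
\Ind_{i\notin\{X_{n-1},X_n\}},\qquad
D_n=\sum_{j\notin\{X_{n-1},X_n\}}z_n(j)^\alpha.
\end{equation}
We let this chain start from an arbitrary oriented edge and an arbitrary
vector $z$ of positive integers, on which the constants may depend. We
shift time so that it starts at $n_0=\sum_iz(i)$. Then $x_n:=z_n/n$ belongs
to $\Delta$, has the same limit points as $v_n$, and satisfies
\begin{equation}\label{eq:rec}
x_{n+1}-x_n=\frac{\delta_{X_{n+1}}-x_n}{n+1}.
\end{equation}

Three consecutive positions are distinct, so $z_n(i)\le n/3+C$. The sum of
$z_n(j)$ over $j\notin\{X_{n-1},X_n\}$ is thus at least
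$\max(1,n/3-2C)\ge cn$. Consequently,
\begin{equation}\label{eq:D}
D_n\ge cn^\alpha.
\end{equation}
All this remains valid for $N=3$, when the walk simply turns around a
triangle.

\subsection{The case $\alpha=1$}\label{sec:linear}

\begin{proposition}\label{prop:linear}
If $\alpha=1$, then $x_n\to u$ a.s. In particular, $S=\Vset$ a.s.
\end{proposition}

\begin{proof}
Sums over $k$ start at $n_0+2$. Set $\zeta_k=1/z_k(X_{k+1})$ and
$b_k=x_k(X_{k-1})+x_k(X_k)$. By \eqref{eq:trans},
\[
\Esp[\zeta_k\mid\mcf_k]=\frac{N-2}{k(1-b_k)}
\ge\frac Nk+\frac{N^2}{N-2}\cdot\frac{b_k-2/N}{k},
\]
since the convex function $b\mapsto(N-2)/(1-b)$ lies above its tangent at
$2/N$. The pairs $(X_{k+1},z_k(X_{k+1}))$ are all different, so
\[
\sum_{k<n}\zeta_k\le N\sum_{l=1}^{n-1}\frac1l
\qquad\text{and}\qquad
\sum_k\zeta_k^2\le N\sum_{l\ge1}\frac1{l^2}.
\]
By the second bound, the martingale
$\sum_{k<n}(\zeta_k-\Esp[\zeta_k\mid\mcf_k])$ is bounded in $L^2$ and
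converges a.s. The first bound then gives
\begin{equation}\label{eq:sup}
\sup_n\sum_{k<n}\frac{b_k-2/N}{k}<\infty\qquad\text{a.s.}
\end{equation}

On the other hand, \eqref{eq:rec} shows that
\[
\norm{x_{k+1}}^2-\norm{x_k}^2
=\frac2k\big(x_k(X_{k+1})-\norm{x_k}^2\big)+O(k^{-2}),
\]
whence $\sum_{k<n}x_k(X_{k+1})/k=\sum_{k<n}\norm{x_k}^2/k+O(1)$. Now
$b_k=x_{k-2}(X_{k-1})+x_{k-1}(X_k)+O(1/k)$ and
$\norm{x_k}^2-1/N=\norm{x_k-u}^2$. Therefore
\[
\sum_{k<n}\frac{b_k-2/N}{k}=2\sum_{k<n}\frac{\norm{x_k-u}^2}{k}+O(1).
\]
We conclude with \eqref{eq:sup} and Lemma~\ref{lem:seq}.
\end{proof}

\subsection{Localization when $\alpha>1$}\label{sec:loc}
From now on, $\alpha>1$.

\begin{lemma}\label{lem:freq}
Almost surely, $\liminf_nx_n(i)>0$ for every $i\in S$.
\end{lemma}

\begin{proof}
On $\{i\in S\}$,
\[
\sum_{k\ge n}\frac{\Ind_{X_{k+1}=i}}{z_k(i)^\alpha}
=\sum_{l\ge z_n(i)}\frac1{l^\alpha}\ge\frac{z_n(i)^{1-\alpha}}{\alpha-1}.
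\]
By \eqref{eq:trans} and \eqref{eq:D}, the conditional expectation of the
left-hand side given $\mcf_n$ is at most $Cn^{1-\alpha}$. Hence
$\Pr(i\in S\mid\mcf_n)\le Cx_n(i)^{\alpha-1}$. By L\'evy's zero-one law,
this conditional probability tends to $1$ a.s.\ on $\{i\in S\}$.
\end{proof}

The next lemma allows us to delete the vertices outside $S$. Let
$A\subset\Vset$, with $|A|\ge3$, contain both ends of the initial edge.
Denote by $\Pr^A$ the law of the walk on the complete graph on $A$, started
from the same edge and from the restriction of $z$ to $A$.

\begin{lemma}\label{lem:restr}
There is $c>0$ such that $c\,\Pr^A(G)\le\Pr(G)\le\Pr^A(G)$ for every
measurable set $G$ of infinite trajectories in $A$.
\end{lemma}

\begin{proof}
Set $\sigma=\sum_{i\notin A}z(i)^\alpha$. Along a path in $A$, the
probability \eqref{eq:trans} of the $r$-th step has the same numerator
under both laws. Its denominator is some $D$ under $\Pr^A$ and is
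$D+\sigma$ under $\Pr$, where $D\ge cr^\alpha$ by \eqref{eq:D}. For every
finite path in $A$, the ratio of the two probabilities therefore lies
between $\prod_{r\ge1}(1+Cr^{-\alpha})^{-1}>0$ and $1$. Sum over all
extensions in $A$, of a given length, of a given path, and let this length
go to infinity. This proves the claim for the cylinder sets of $A^\Nset$,
and the monotone class theorem extends it to all $G$.
\end{proof}

\subsection{The invariant measure and a Lyapunov function}\label{sec:inv}
For $p\in(0,\infty)^N$, set
\[
H(p)=\sum_{i<j<l}(p_ip_jp_l)^\alpha,\qquad
V(p)=\frac{\log H(p)}{3\alpha}-\sum_ip_i.
\]
For $p\in\Delta$, let $P_p$ be the Markov matrix on oriented edges whose
non-zero entries are
\[
P_p\big((i,j),(j,l)\big)=\frac{p_l^\alpha}{\sum_{r\notin\{i,j\}}p_r^\alpha},
\qquad l\notin\{i,j\}.
\]
Given $\mcf_n$, the law of $E_{n+1}$ is $P_{x_n}(E_n,\cdot)$.

\begin{lemma}\label{lem:chain}
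Under $P_p$, any oriented edge leads to any oriented edge in exactly nine
steps. The invariant probability measure of $P_p$ and its second marginal
are
\[
\mu_p(i,j)=\frac1{6H(p)}\sum_{l\notin\{i,j\}}(p_ip_jp_l)^\alpha
\qquad\text{and}\qquad
\pi_j(p)=\frac{p_j\,\partial_jH(p)}{3\alpha H(p)}.
\]
\end{lemma}

\begin{proof}
Since $N\ge4$, either end of an edge $(i,j)$ can be replaced, or kept, in
three steps: follow $i,j,l,i',j$ with $l\notin\{i,i',j\}$, or $i,j,l,i,j'$
with $l\notin\{i,j,j'\}$. Three such moves give
$(i,j)\to(i,r)\to(i',r)\to(i',j')$, where $r\notin\{i,i'\}$. Next,
\[
\mu_p(i,j)\,P_p\big((i,j),(j,l)\big)=\frac{(p_ip_jp_l)^\alpha}{6H(p)},
\]
and the sum of these terms over $i\notin\{j,l\}$ is $\mu_p(j,l)$. Finally,
each triple containing $j$ appears twice in $\sum_i\mu_p(i,j)$, which gives
the formula for $\pi_j$.
\end{proof}

Define $F:\Delta\to T$ by $F(p)=\pi(p)-p$. Then
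\begin{equation}\label{eq:grad}
F_i(p)=p_i\,\partial_iV(p),\qquad\text{so that}\qquad
\langle\nabla V(p),F(p)\rangle=\sum_i\frac{F_i(p)^2}{p_i}\ge\norm{F(p)}^2.
\end{equation}

\subsection{Hypotheses~\ref{hyp}}\label{sec:hyp}
The $T$-valued function
$f_p(i,j)=\sum_lP_p((i,j),(j,l))\,\delta_l-\pi(p)$ has mean zero under
$\mu_p$. Let $\Pi_p$ be the square matrix whose rows all equal $\mu_p$. As
$P_p$ is irreducible, $I-P_p+\Pi_p$ is invertible. The $T$-valued function
$g_p=(I-P_p+\Pi_p)^{-1}f_p$ is smooth in $p\in\Delta$ by Cramer's rule. It
has mean zero under $\mu_p$, and so it solves
\begin{equation}\label{eq:poisson}
g_p-P_pg_p=f_p.
\end{equation}
Set $\tilde x_n=x_n+g_{x_n}(E_n)/n$ if $\norm{g_{x_n}(E_n)}\le\sqrt n$, and
$\tilde x_n=x_n$ otherwise. In both cases,
\begin{equation}\label{eq:close}
\norm{\tilde x_n-x_n}\le n^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:hyp}
Hypotheses~\ref{hyp} hold for $\xi_k=(E_{12k},z_{12k})$ and
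$y_k=\tilde x_{12k}$.
\end{proposition}

\begin{proof}
Let $K\subset\Delta$ be compact, let $k$ be large and suppose that
$y_k\in K$. By \eqref{eq:rec} and \eqref{eq:close}, the points $x_n$ with
$12k\le n\le12k+12$ lie in a fixed compact subset of $\Delta$. On this set
$g$ and $F$ are bounded and Lipschitz, and the non-zero entries of $P_p$
are bounded below. In particular $\tilde x_n=x_n+g_{x_n}(E_n)/n$ for these
$n$, and for $12k\le n<12k+12$,
\[
\tilde x_{n+1}-\tilde x_n=\frac1n\Big(\delta_{X_{n+1}}-x_n
+g_{x_n}(E_{n+1})-g_{x_n}(E_n)\Big)+O(n^{-2}).
\]
The term in parentheses is bounded. By \eqref{eq:poisson}, its conditional
mean given $\mcf_n$ is $F(x_n)=F(y_k)+O(1/k)$. Summing over the twelve
steps gives \eqref{h:step} and \eqref{h:drift}.

Let $h\in T\setminus\{0\}$. Choose vertices $a,b$ with
$h_a-h_b\ge\norm h/\sqrt N$, and an edge $(i,j)$ avoiding both. The walk
may reach $(i,j)$ in nine steps along a fixed path, and then visit either
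$a,i,j$ or $b,i,j$. Both outcomes have conditional probability at least
$c$, and they end with the same edge. The two resulting values of $y_{k+1}$
thus differ by $(\delta_a-\delta_b)/(12k+12)+O(k^{-2})$. This gives
\eqref{h:noise}.
\end{proof}

\subsection{Equilibriums of $F$ and their stability}\label{sec:eq}
By \eqref{eq:grad}, a point $p\in\Delta$ is an equilibrium exactly when
$\nabla V(p)=0$, that is, when
\begin{equation}\label{eq:crit}
\partial_iH(p)=3\alpha H(p)\qquad\text{for all }i.
\end{equation}

\begin{lemma}\label{lem:finite}
The coordinates of an equilibrium take at most two values, and there are
finitely many equilibriums.
\end{lemma}

\begin{proof}
Let $p$ be an equilibrium and let $i,j,l$ be distinct vertices. Set
$a=\sum_rp_r^\alpha$ and $b=\sum_{r<r'}(p_rp_{r'})^\alpha$, where $r$ and
$r'$ run over the other vertices. Then $a^2\ge b$ and
\[
\partial_iH(p)=\alpha p_i^{\alpha-1}
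\big[(p_j^\alpha+a)(p_l^\alpha+a)-(a^2-b)\big].
\]
By \eqref{eq:crit}, the equation
\[
(t^\alpha+a)\big(3H(p)\,t^{1-\alpha}+a^2-b\big)
=(p_i^\alpha+a)(p_j^\alpha+a)(p_l^\alpha+a)
\]
holds for $t=p_i$, and by symmetry for $t=p_j$ and $t=p_l$. Its left-hand
side is a non-constant sum of powers of $t$ with non-negative coefficients,
hence a strictly convex function of $\log t$. So two of the numbers
$p_i,p_j,p_l$ are equal, which is the first claim.

A non-uniform equilibrium is therefore proportional to a vector equal to
some $t>0$ on a set $I$ and to $1$ elsewhere, with
$\emptyset\ne I\ne\Vset$. Take $i\in I$ and $j\notin I$. By homogeneity,
the relation $\partial_iH=\partial_jH$ reads
$t^{\alpha-1}Q_1(t^\alpha)=Q_2(t^\alpha)$, where $Q_1$ and $Q_2$ are
non-zero polynomials depending only on $I$. No power of $t$ occurs on both
sides, since $0<\alpha-1<\alpha$. By Rolle's theorem and induction, a
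non-trivial linear combination of finitely many real powers of $t$ has
finitely many positive zeros. This proves the second claim.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $p$ be an equilibrium. Then $DF(p):T\to T$ is diagonalizable over
$\Rset$. If $p\ne u$, it has a positive eigenvalue. The point $u$ is an
equilibrium, and $DF(u)$ is the multiplication by
\[
\lambda_N=\alpha-1-\frac{2\alpha}{N-1}
=\frac{\alpha-1}{N-1}\Big(N-\frac{3\alpha-1}{\alpha-1}\Big).
\]
\end{lemma}

\begin{proof}
Set $\langle h,h'\rangle_p=\sum_ih_ih'_i/p_i$. Since $\nabla V(p)=0$,
\eqref{eq:grad} gives
$\langle h',DF(p)h\rangle_p=\partial_{h'}\partial_hV(p)$. So $DF(p)$ is
self-adjoint for this scalar product, and hence diagonalizable.

Fix $i\ne j$, and set $h=\delta_i-\delta_j$, $s=p_i$ and $t=p_j$. Define
$a$ and $b$ as in the previous proof, the sums now running over the
vertices other than $i$ and $j$. As a function of $s$ and $t$,
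\[
H=a\,\phi(s)\phi(t)+\text{constant},\qquad\text{where }\phi(r)=r^\alpha+b/a.
\]
By \eqref{eq:crit}, $a\phi'(s)\phi(t)=a\phi(s)\phi'(t)=3\alpha H(p)$. Thus
$\partial_hH(p)=0$, and $\phi'/\phi$ has the same value $\kappa$ at $s$ and
at $t$. Using $\phi''(r)=(\alpha-1)\phi'(r)/r$, we get
\begin{equation}\label{eq:hess}
\langle h,DF(p)h\rangle_p=\frac{\partial_h^2H(p)}{3\alpha H(p)}
=(\alpha-1)\Big(\frac1s+\frac1t\Big)-2\kappa.
\end{equation}

If $p\ne u$, choose $i$ and $j$ so that $s<t$. From
$\phi'(t)-\phi'(s)=\kappa(\phi(t)-\phi(s))$ we obtain
\[
\frac{\kappa}{\alpha-1}
=\frac{\int_s^tr^{-1}\,r^{\alpha-1}\,dr}{\int_s^tr^{\alpha-1}\,dr}
\le\frac1{t-s}\int_s^t\frac{dr}r<\frac12\Big(\frac1s+\frac1t\Big).
\]
The first inequality is Chebyshev's, as $r^{-1}$ decreases and
$r^{\alpha-1}$ increases. The second one is the strict convexity of
$r^{-1}$. So \eqref{eq:hess} is positive, and $DF(p)$ has a positive
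eigenvalue.

By symmetry, $F(u)=0$, and the Hessian of $V$ at $u$ has equal diagonal
entries and equal off-diagonal entries. Hence $DF(u)$ is a multiple of the
identity of $T$. At $p=u$ we have $s=t=1/N$ and
$b/a=\frac{N-3}2N^{-\alpha}$, so $\kappa=2\alpha N/(N-1)$. Dividing
\eqref{eq:hess} by $\langle h,h\rangle_u=2N$ gives $\lambda_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}
The case $\alpha=1$ is Proposition~\ref{prop:linear}. Let $\alpha>1$ and
set $m_\alpha=\frac{3\alpha-1}{\alpha-1}$, so that $m_\alpha>3$. We first
study the event $\{S=\Vset\}$.

\begin{proposition}\label{prop:full}
For every $N\ge3$ and every initial state, $x_n\to u$ a.s.\ on
$\{S=\Vset\}$. This event has positive probability if $N<m_\alpha$, and
probability zero if $N>m_\alpha$.
\end{proposition}

\begin{proof}
This is clear for $N=3$. Let $N\ge4$, and let $(y_k)$ be as in
Proposition~\ref{prop:hyp}. By \eqref{eq:rec} and \eqref{eq:close}, $(x_n)$
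and $(y_k)$ have the same limit points. By Lemma~\ref{lem:freq}, the events
$\{S=\Vset\}$ and $\Gamma$ therefore coincide a.s.

Theorem~\ref{th:conv} applies, thanks to \eqref{eq:grad} and
Lemma~\ref{lem:finite}. So $y_k$ converges to an equilibrium a.s.\ on
$\Gamma$. By Lemma~\ref{lem:stab} and Theorem~\ref{th:unstable}, the limit
is a.s.\ equal to $u$. If $N>m_\alpha$, then $\lambda_N>0$ and $u$ is
excluded as well, so $\Pr(\Gamma)=0$.

If $N<m_\alpha$, then $\lambda_N<0$ and $\langle y-u,F(y)\rangle\le0$ near
$u$. Take a cycle that begins with the initial edge and passes once through
each vertex. For every $n$, the walk follows this cycle up to time $n$ with
positive probability, and then $x_n=u+O(1/n)$. Theorem~\ref{th:stable}
gives $\Pr(\Gamma)>0$.
\end{proof}

We always have $|S|\ge3$. Fix $A\subset\Vset$ with $|A|\ge3$. The event
$\{S=A\}$ is a countable union of events of the following form: the walk
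follows a given finite path whose last edge lies in $A$, and from then on
it stays in $A$ and visits each vertex of $A$ infinitely often. Apply the
Markov property at the end of the finite path, then the upper bound of
Lemma~\ref{lem:restr}, and then Proposition~\ref{prop:full} for the
complete graph on $A$. It follows that $v_n$ converges to the uniform
measure on $A$ a.s.\ on $\{S=A\}$, and that $\Pr(S=A)=0$ if $|A|>m_\alpha$.

Finally, let $3\le m\le N$ with $m<m_\alpha$. Condition on $(X_0,X_1)$ and
choose a set $A$ of $m$ vertices containing $X_0$ and $X_1$. The lower
bound of Lemma~\ref{lem:restr} and Proposition~\ref{prop:full} give
$\Pr(S=A)\ge c\,\Pr^A(S=A)>0$. \qed

\end{document}
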